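\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bt}{\mathbf t}
\newcommand{\bL}{\mathbf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\title[Involutive hyperbolic problems on $\R^n$]
{A short construction of the fundamental solution\\
for involutive hyperbolic problems on $\R^n$}
\author{Claude}
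\date{Autonomous unpublished manuscript}

\keywords{Involutive characteristics, SG calculus, Fourier integral operator,
commutative law, Goursat problem}
\subjclass[2020]{Primary: 35S30; Secondary: 35L30, 35L45, 58J40}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Abdeljawad, Ascanelli and Coriasco on the
fundamental solution of hyperbolic problems with involutive characteristics and
coefficients of polynomial growth. The commutative law for multi-products of phase
functions is obtained by inserting one more factor and solving a scalar ordinary
differential equation. The expression of the fundamental solution as a finite sum
of iterated integrals of Fourier integral operators is obtained directly, from a
telescoping identity and linear transport equations on simplices. No two Fourier
integral operators are ever composed. Well-posedness and the representation of
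the solution for operators of higher order follow.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:cp}
\begin{cases}
Lu(t)=f(t), & s\le t\le T,\\
D_t^ku(s)=g_k, & k=0,\dots,m-1,
\end{cases}
\qquad
L=D_t^m+\sum_{j=1}^m p_j(t;x,D_x)D_t^{m-j},
\end{equation}
where $x\in\R^n$ and $D=-\ii\partial$. The coefficients may grow polynomially:
$p_j$ is a smooth function of $t$ with values in the SG class $S^{j,j}$, whose
definition is recalled in Section~\ref{sec:sg}. The characteristic roots
$a_1,\dots,a_m$ are real symbols of order $(1,1)$. They are allowed to meet, but
they are \emph{involutive}, that is,
\[
\{\tau-a_j,\tau-a_k\}=b_{jk}(a_j-a_k)+d_{jk}
\]
with $b_{jk},d_{jk}$ of order $(0,0)$. Under a Levi condition, \eqref{eq:cp} leads
to a first order system $\bL=D_t+\Lambda+R$, with $\Lambda$ diagonal and $R$ of
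order $(0,0)$. The central problem is to describe its fundamental solution
$E(t,s)$.

For bounded coefficients, Morimoto \cite{Mo} and Taniguchi \cite{Ta} showed that
$E(t,s)$ is a finite sum of iterated integrals of Fourier integral operators. The
phases are the multi-products of Kumano-go, Taniguchi and Tozaki \cite{KTT}.
Abdeljawad, Ascanelli and Coriasco \cite{AAC} carried this result to the SG
classes by Taniguchi's method. One starts from an infinite series for $E(t,s)$,
which requires estimates for products of arbitrarily many Fourier integral
operators \cite{AC}. One then proves a commutative law for the phases, by solving
a quasilinear and a linear partial differential equation in symbol classes.
Finally, one uses this law repeatedly to sort the factors in every term, and sums
the transformed series. Infinite series are also the basis of the representations
in \cite{KR,RS}, where the roots satisfy a condition of finite type instead.

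Here we prove the following results, under the hypotheses of \cite{AAC}.
\begin{itemize}
\item The commutative law \cite[Theorem 3.9]{AAC} is our Theorem~\ref{thm:comm}.
Both $\varphi_1\sharp\varphi_2$ and $\varphi_2\sharp\varphi_1$ are boundary values
of $\varphi_1\sharp\varphi_2\sharp\varphi_1$, and we pass from one to the other by
sliding the middle factor. The point $(x,\xi)$ stays fixed, so a scalar ordinary
differential equation replaces the two partial differential equations.
\item The finite sum formula \cite[Theorem 4.2 and Remark 4.3]{AAC} is our
Theorem~\ref{thm:main}. We look for $E(t,s)$ in its final form and solve for the
amplitudes. The series of multi-products, its estimates and its rearrangement all
disappear, and even the commutative law is not needed.
\item The well-posedness of \eqref{eq:cp}, with the representation of its solution
\cite[Theorem 5.8]{AAC}, is our Theorem~\ref{thm:cp}.
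\end{itemize}
The results of \cite{AAC} on wave-front sets and on stochastic equations are
applications of this representation, and we do not revisit them.

Several ingredients come from earlier work. Proposition~\ref{prop:phase} belongs
to the theory of multi-products \cite{KTT,AC}, and the linear equation behind
Lemma~\ref{lem:arc} is used in \cite{Ta,AAC}. The reduction in
Section~\ref{sec:cp} follows \cite{Mo,Co2}. We include proofs of all three.
Building a parametrix by superposing waves over a switching time, with amplitudes
determined by a Goursat problem, is an idea of Ludwig and Granoff \cite{LG}; for
parametrices of involutive systems see also Nosmas \cite{No}. We claim no novelty
for this strategy. The simplification comes from the sliding argument, and from
the explicit vector fields of Lemma~\ref{lem:field}, which make the strategy work
in a few lines for any number of roots, globally on $\R^{2n}$, with no hypothesis
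on the sets where the roots meet.

Section~\ref{sec:sg} lists the standard facts that we quote, none of which involves
involutiveness or multi-products. Section~\ref{sec:comm} constructs the phases and
proves the commutative law. Section~\ref{sec:sys} treats first order systems, and
Section~\ref{sec:cp} treats problem \eqref{eq:cp}.

\section{Symbols and Fourier integral operators of SG type}\label{sec:sg}

\subsection{Parameter-dependent symbols and flows}

Let $\jb x=(1+|x|^2)^{1/2}$. The class $S^{r,\varrho}$ consists of the smooth
functions on $\R^{2n}$, possibly matrix-valued, such that
\[
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\le
C_{\alpha\beta}\jb x^{r-|\alpha|}\jb\xi^{\varrho-|\beta|}
\quad\text{for all }\alpha,\beta.
\]
Let $\bt$ vary in a compact convex set $\Omega\subset\R^d$ with nonempty interior.
We set
\[
\bS^{r,\varrho}=\bS^{r,\varrho}(\Omega)=C^\infty(\Omega;S^{r,\varrho}),
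\qquad \bS^h=\bS^{h,h}.
\]
The notation $A\asymp B$ means that $A/B$ lies between two positive constants. We
call a map $(\bt,x,\xi)\mapsto(\bt',q,p)$ \emph{admissible} if
\[
\bt'\in\bS^{0,0},\quad q\in\bS^{1,0},\quad p\in\bS^{0,1},\qquad
\jb q\asymp\jb x,\quad \jb p\asymp\jb\xi .
\]
By the chain rule, composition with an admissible map preserves each class
$\bS^{r,\varrho}$, and $\exp a\in\bS^0$ whenever $a\in\bS^0$.

Let $Y=Y_0\cdot\partial_\bt+Y_1\cdot\partial_x+Y_2\cdot\partial_\xi$ be a real
vector field with $Y_0\in\bS^{0,0}$, $Y_1\in\bS^{1,0}$, $Y_2\in\bS^{0,1}$. To
define its flow $e^{\sigma Y}$ we extend the coefficients to all $\bt\in\R^d$,
with uniform symbol estimates, by applying in $\bt$ the linear extension operator
of \cite[Ch.~VI]{St}. Only integral curves that remain over $\Omega$ will be used.

\begin{lemma}\label{lem:flow}
The flow of $Y$ is complete, and $(\sigma,\bt,x,\xi)\mapsto e^{\sigma Y}(\bt,x,\xi)$
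is admissible for $\sigma$ in any compact interval.
\end{lemma}

\begin{proof}
On the integral curve from $(\bt_0,x_0,\xi_0)$ we have $|\dot\bt|\le C$,
$|\dot x|\le C\jb x$ and $|\dot\xi|\le C\jb\xi$. Hence the curve is global, and
$\jb x\asymp\jb{x_0}$, $\jb\xi\asymp\jb{\xi_0}$ for bounded $\sigma$. Pass to the
coordinates $(\bt,x/\jb{x_0},\xi/\jb{\xi_0})$. In them, every derivative of the
coefficients of $Y$ is bounded along the curve, uniformly in the starting point.
The variational equations and Gronwall's inequality then bound every derivative of
the flow at the starting point. In the original coordinates these bounds are the
required symbol estimates.
\end{proof}

\subsection{Operators}

A \emph{phase function} is a real $\phi\in\bS^1$ with $\jb{\phi'_x}\asymp\jb\xi$
and $\jb{\phi'_\xi}\asymp\jb x$. It is \emph{regular} if $|\det\phi''_{x\xi}|$ has a
positive lower bound. We write
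\[
\Op_\phi(\omega)v(x)=(2\pi)^{-n}\int e^{\ii\phi(x,\xi)}\omega(x,\xi)\widehat v(\xi)\,d\xi,
\qquad \Op=\Op_{x\cdot\xi}.
\]
The Sobolev--Kato space $H^{r,\varrho}$ has the norm
$\|\jb x^r\jb D^\varrho v\|_{L^2}$. We use the basic SG calculus \cite{Cordes}. In
particular, $\Op(S^{h,h})$ maps $H^{r,\varrho}$ to $H^{r-h,\varrho-h}$, and a
sequence $\omega^{(h)}\in\bS^{-h}$, $h\ge0$, has an asymptotic sum of the form
\begin{equation}\label{eq:borel}
\omega=\omega^{(0)}+\sum_{h\ge1}\chi_h(x,\xi)\,\omega^{(h)},
\end{equation}
with scalar excision functions $\chi_h$. We also quote the next two results.

\begin{proposition}[\cite{Co1}, see also \cite{CT}]\label{prop:comp}
Let $\phi$ be a phase function, $p\in\bS^l$ and $\omega\in\bS^h$. Then
$\Op(p)\Op_\phi(\omega)=\Op_\phi(c)$, where
$c=e^{-\ii\phi}\Op(p)(e^{\ii\phi}\omega)\in\bS^{l+h}$ satisfies
\[
c=p\,\omega-\ii\,p'_\xi\cdot\omega'_x-\frac\ii2\tr(p''_{\xi\xi}\phi''_{xx})\,\omega
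\mod \bS^{l+h-2}.
\]
Here $p$ and its derivatives are evaluated at $(x,\phi'_x)$.
\end{proposition}

These are the first terms of a complete expansion, which is uniform in the
parameters. The expansion may be differentiated in the parameters, by the usual
interpolation argument (cf.\ \cite[Proposition 18.1.4]{Ho}), because all
derivatives of $c$ have polynomial growth.

\begin{proposition}[Energy method, {\cite[Ch.~6]{Cordes}}]\label{prop:energy}
Let $\bL=D_t+\Op(\lambda)+\Op(\rho)$, where $\lambda\in\bS^1([0,T])$ is a real
diagonal matrix and $\rho\in\bS^0([0,T])$. There is a unique family $E(t,s)$ such
that $\bL E=0$, $E(s,s)=I$, and $\partial_t^j\partial_s^kE(t,s)$ is a strongly
continuous family of bounded operators $H^{r,\varrho}\to H^{r-j-k,\varrho-j-k}$ for
all $j,k,r,\varrho$. For $G\in H^{r,\varrho}$ and $F\in C([s,T];H^{r,\varrho})$,
\begin{equation}\label{eq:duhamel}
U(t)=E(t,s)G+\ii\int_s^tE(t,\sigma)F(\sigma)\,d\sigma
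\end{equation}
is the only solution of $\bL U=F$, $U(s)=G$, which is $C^1$ with values in some
Sobolev--Kato space.
\end{proposition}

\section{The commutative law for multi-products of SG phase functions}\label{sec:comm}

From now on, $\{a_j\}$ is a finite or countable bounded family of real symbols in
$\bS^1([0,T])$.

\subsection{Multi-products and broken bicharacteristics}

Let $\varphi_j(t,s)$ be the solution of the eikonal equation
\[
\partial_t\varphi_j=a_j(t;x,\varphi'_{j,x}),\qquad \varphi_j(s,s)=x\cdot\xi .
\]
A \emph{word} is a finite sequence $\mu=(\mu_1,\dots,\mu_\ell)$ of indices. We put
\[
\Delta_\ell=\{\bt=(t_0,\dots,t_\ell):T'\ge t_0\ge\dots\ge t_\ell\ge0\},
\qquad w_i=t_{i-1}-t_i ,
\]
and identify each face $\{w_i=0\}$ with $\Delta_{\ell-1}$. The \emph{multi-product}
\[
\phi_\mu(\bt)=\varphi_{\mu_1}(t_0,t_1)\,\sharp\cdots\sharp\,
\varphi_{\mu_\ell}(t_{\ell-1},t_\ell)
\]
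is, by definition, the value of
\begin{equation}\label{eq:crit}
\sum_{i=1}^\ell\varphi_{\mu_i}(t_{i-1},t_i;x_{i-1},\xi_i)
-\sum_{i=1}^{\ell-1}x_i\cdot\xi_i,\qquad x_0=x,\quad\xi_\ell=\xi,
\end{equation}
at its unique critical point in the variables $(x_i,\xi_i)_{0<i<\ell}$.

A \emph{broken bicharacteristic} for $(\mu,\bt)$ is a continuous curve
$(q,p)(\sigma)$, $t_\ell\le\sigma\le t_0$, such that
\[
\dot q=-a'_{\mu_i,\xi}(\sigma;q,p),\qquad \dot p=a'_{\mu_i,x}(\sigma;q,p)
\qquad\text{for }t_i\le\sigma\le t_{i-1}.
\]
Along such a curve we abbreviate $a[\sigma]=a(\sigma;q(\sigma),p(\sigma))$.

\begin{proposition}\label{prop:phase}
There is $T'\in(0,T]$, depending only on the bounds for $\{a_j\}$, such that the
following holds for every word $\mu$.
\begin{enumerate}
\item For each $(\bt,x,\xi)\in\Delta_\ell\times\R^{2n}$, exactly one broken
bicharacteristic has $q(t_0)=x$ and $p(t_\ell)=\xi$. With $\sigma=t_i+\theta w_i$,
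$0\le\theta\le1$, the map $(\theta,\bt,x,\xi)\mapsto(\sigma,q(\sigma),p(\sigma))$
is admissible.
\item $\phi_\mu\in\bS^1(\Delta_\ell)$ is a regular phase function, and
\begin{equation}\label{eq:dphi}
\begin{gathered}
\phi'_{\mu,x}=p(t_0),\qquad \partial_{t_0}\phi_\mu=a_{\mu_1}[t_0],\\
\partial_{t_i}\phi_\mu=(a_{\mu_{i+1}}-a_{\mu_i})[t_i],\qquad 0<i<\ell.
\end{gathered}
\end{equation}
\item For $\ell\ge2$, the restriction of $\phi_\mu$ to $\{w_i=0\}$ is the
multi-product for the word obtained by deleting $\mu_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start the curve from $(y,\xi)$ at time $t_\ell$. By Lemma~\ref{lem:flow}, applied
to the fields $\partial_t-a'_{j,\xi}\cdot\partial_x+a'_{j,x}\cdot\partial_\xi$, its
points depend admissibly on $(\theta,\bt,y,\xi)$. Gronwall's inequality on the
whole curve gives $\jb q\asymp\jb y$ and $\jb p\asymp\jb\xi$, uniformly in $\mu$.
Therefore $(\partial_yq,\jb y\jb\xi^{-1}\partial_yp)$ solves a linear system with
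coefficients bounded uniformly in $\mu$, and its initial value is $(I,0)$. We can
thus fix $T'$, independently of $\mu$, so that $\|\partial_yq(t_0)-I\|\le1/2$. Then
$y\mapsto q(t_0)$ is a diffeomorphism of $\R^n$. Its inverse satisfies
$\jb y\asymp\jb x$, and repeated differentiation of $q(t_0)=x$ gives
$y\in\bS^{1,0}$. This proves (1).

Consider the action
\[
\phi=y\cdot\xi+\sum_{i=1}^\ell\int_{t_i}^{t_{i-1}}
\big(p\cdot\dot q+a_{\mu_i}[\sigma]\big)\,d\sigma\ \in\bS^1(\Delta_\ell).
\]
By Hamilton's equations, the differential of the $i$-th integral is the difference
of the values of $p\cdot dq+a_{\mu_i}\,d\sigma$ at the two ends of the $i$-th arc.
Summing, we get
\[
d\phi=p(t_0)\cdot dx+y\cdot d\xi
+\sum_{i=1}^\ell\big(a_{\mu_i}[t_{i-1}]\,dt_{i-1}-a_{\mu_i}[t_i]\,dt_i\big).
\]
So $\phi$ satisfies \eqref{eq:dphi}, and it is a regular phase function, since
$\phi'_\xi=y$.

For $\ell=1$ this shows that $\phi=\varphi_{\mu_1}$, and that the flow of $a_j$
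from time $s$ to time $t$ is the map $(\varphi'_{j,\xi},\xi)\mapsto(x,\varphi'_{j,x})$.
For general $\ell$, the critical point equations of \eqref{eq:crit} therefore say
precisely that the $(x_i,\xi_i)$ are the corners of the curve in (1). At that point
the $i$-th integral above equals
$\varphi_{\mu_i}(t_{i-1},t_i;x_{i-1},\xi_i)-x_i\cdot\xi_i$, where $x_\ell=y$. Hence
$\phi=\phi_\mu$, which proves (2). An arc of length zero changes neither the curve
nor its action, which proves (3).
\end{proof}

The number $T'$ is now fixed, and will not be decreased again.

\subsection{Involutive families}

The following hypothesis is in force in the rest of the paper.

\begin{assumption}\label{ass:inv}
There are real symbols $b_{jk},d_{jk}\in\bS^0([0,T])$ such that, for all $j,k$,
\begin{align*}
\{\tau-a_j,\tau-a_k\}&:=\partial_ta_j-\partial_ta_k
+a'_{j,\xi}\cdot a'_{k,x}-a'_{j,x}\cdot a'_{k,\xi}\\
&\phantom{:}=b_{jk}(a_j-a_k)+d_{jk}.
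\end{align*}
\end{assumption}

As the bracket is antisymmetric, we may take $b_{kj}=b_{jk}$ and $d_{kj}=-d_{jk}$
for $j<k$.

\begin{lemma}\label{lem:arc}
For any word $\mu$, any $1\le i\le\ell$ and any index $k$,
\begin{equation}\label{eq:arc}
(a_k-a_{\mu_i})[t_{i-1}]=B_{ik}\,(a_k-a_{\mu_i})[t_i]+\delta_{ik},
\end{equation}
with real $B_{ik},\delta_{ik}\in\bS^0(\Delta_\ell)$ such that $B_{ik}\asymp1$ and
$|B_{ik}-1|\le Cw_i$. If $d_{\mu_ik}\equiv0$, then $\delta_{ik}\equiv0$.
\end{lemma}

\begin{proof}
Write $b=b_{\mu_ik}$ and $d=d_{\mu_ik}$. On the $i$-th arc, the function
$z(\sigma)=(a_k-a_{\mu_i})[\sigma]$ satisfies
$\dot z=-\{\tau-a_{\mu_i},\tau-a_k\}[\sigma]=b[\sigma]z-d[\sigma]$. This gives
\eqref{eq:arc} with
\[
B_{ik}=\exp\int_{t_i}^{t_{i-1}}b[\sigma]\,d\sigma,\qquad
\delta_{ik}=-\int_{t_i}^{t_{i-1}}d[\sigma]
\exp\Big(\int_\sigma^{t_{i-1}}b[\sigma']\,d\sigma'\Big)d\sigma .
\]
Both belong to $\bS^0$ by Proposition~\ref{prop:phase}(1).
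\end{proof}

\subsection{Exchange of two adjacent factors}

\begin{theorem}\label{thm:comm}
Let $1\le j\le M$. Let $\phi$ be the multi-product for the word $(1,\dots,M+1)$,
and $\phi_j$ the one for the word in which $j$ and $j+1$ are exchanged. There are
real symbols $Z_j,\Psi_j\in\bS^0(\Delta_{M+1})$ such that
\[
\phi_j(\bt;x,\xi)=\phi\big(t_0,\dots,t_{j-1},Z_j(\bt;x,\xi),t_{j+1},\dots,t_{M+1};x,\xi\big)
+\Psi_j(\bt;x,\xi)
\]
and
\[
t_{j+1}\le Z_j\le t_{j-1},\quad Z_j|_{t_j=t_{j-1}}=t_{j+1},\quad
Z_j|_{t_j=t_{j+1}}=t_{j-1},\quad \partial_{t_j}Z_j\asymp-1 .
\]
If $d_{j,j+1}\equiv0$, then $\Psi_j\equiv0$. The time $T'$ is independent of $M$
and $j$.
\end{theorem}

\begin{proof}
Regard $x$, $\xi$ and the $t_i$, $i\ne j$, as parameters. On the triangle
$t_{j+1}\le v\le u\le t_{j-1}$ consider the multi-product with one more factor,
\[
\psi(u,v)=\cdots\sharp\,\varphi_j(t_{j-1},u)\,\sharp\,\varphi_{j+1}(u,v)\,\sharp\,
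\varphi_j(v,t_{j+1})\,\sharp\cdots,
\]
where the dots stand for the factors common to $\phi$ and $\phi_j$. By
Proposition~\ref{prop:phase}(3),
\begin{equation}\label{eq:sides}
\psi(t_{j-1},t_j)=\phi_j(\bt),\qquad \psi(u,t_{j+1})=\phi|_{t_j=u}.
\end{equation}
By \eqref{eq:dphi}, $\partial_u\psi=-(a_j-a_{j+1})[u]$ and
$\partial_v\psi=(a_j-a_{j+1})[v]$. Lemma~\ref{lem:arc}, on the middle arc, thus
reads $-\partial_u\psi=B\,\partial_v\psi+\delta$. With $g=1/B\in\bS^0$, this is
\begin{equation}\label{eq:slide}
(\partial_v+g\,\partial_u)\psi=-g\delta .
\end{equation}

Solve, for $v$ decreasing from $t_j$ to $t_{j+1}$, the scalar equation
\[
u'(v)=g(u(v),v),\qquad u(t_j)=t_{j-1},
\]
and put $Z_j=u(t_{j+1})$. The solution stays in the triangle. Indeed, $u$ decreases
with $v$ because $g>0$, and the side $u=v$, on which $g=1$, is itself a solution
and cannot be crossed. This gives $t_{j+1}\le Z_j\le t_{j-1}$. If $t_j=t_{j-1}$,
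then $u(v)=v$ and $Z_j=t_{j+1}$. If $t_j=t_{j+1}$, then $Z_j=u(t_j)=t_{j-1}$. Since
$g$ does not depend on $t_j$, differentiation with respect to the initial time gives
\[
\partial_{t_j}Z_j=-g(t_{j-1},t_j)
\exp\Big(-\int_{t_{j+1}}^{t_j}(\partial_ug)(u(v),v)\,dv\Big)\asymp-1 .
\]
Integrating \eqref{eq:slide} along the solution and using \eqref{eq:sides}, we
obtain the stated identity with
\[
\Psi_j=-\int_{t_{j+1}}^{t_j}(g\delta)(u(v),v)\,dv ,
\]
which vanishes if $d_{j,j+1}\equiv0$. Finally, $Z_j,\Psi_j\in\bS^0$ by
Lemma~\ref{lem:flow}, applied to $\partial_v+g\,\partial_u$.
\end{proof}

\begin{remark}
If $\{b_{jk}\}$ is bounded in $\bS^0$, the constants in $\partial_{t_j}Z_j\asymp-1$
are independent of $M$ and $j$ as well. They involve only $g$ and $\partial_ug$.
The derivative of a broken bicharacteristic with respect to one switching time
solves the variational system in the proof of Proposition~\ref{prop:phase}, with a
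single jump of size $O(\jb y)$ in $q$ and $O(\jb\xi)$ in $p$. Its bounds are
therefore uniform in the word.
\end{remark}

\section{Fundamental solutions of involutive SG-hyperbolic systems}\label{sec:sys}

Let $a_1,\dots,a_m$ satisfy Assumption~\ref{ass:inv}, and let $\Pi_1,\dots,\Pi_m$
be constant diagonal $N\times N$ projections with sum $I$. We consider
\begin{equation}\label{eq:sys}
\bL=D_t-\sum_{k=1}^m\Op(a_k)\Pi_k+\Op(\rho),
\end{equation}
where $\rho\in\bS^0([0,T])$ is an $N\times N$ matrix. This is the general system
$D_t+\Lambda+R$ of the Introduction: the diagonal entries of $\Lambda$ have the
symbols $-a_k$, possibly repeated.

Let $\cM$ be the finite set of increasing words $\mu_1<\dots<\mu_\ell$, which we
identify with the nonempty subsets of $\{1,\dots,m\}$. For $\mu\in\cM$ of length
$|\mu|=\ell$ and $\omega\in\bS^h(\Delta_\ell)$, put $t_0=t$, $t_\ell=s$ and
\[
\cI_\mu(\omega)(t,s)=\int_s^t\int_s^{t_1}\!\!\cdots\int_s^{t_{\ell-2}}
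\Op_{\phi_\mu(\bt)}(\omega(\bt))\,dt_{\ell-1}\cdots dt_1 .
\]
For $\ell=1$ there is no integration. We also set $\cI_\emptyset=0$.

\subsection{Transport equations}

Fix $\mu\in\cM$ and one of its letters $k=\mu_j$. With the symbols $B_{ik}$ of
Lemma~\ref{lem:arc}, define
\[
P_0=1,\qquad P_i=B_{1k}\cdots B_{ik},\qquad
V_{\mu k}=\sum_{i=0}^{j-1}P_i\,\partial_{t_i}.
\]
The next lemma is the main point of the construction. It says that the single
phase $\phi_\mu$ solves, up to order zero, an eikonal equation for each of its
letters.

\begin{lemma}\label{lem:field}
We have $V_{\mu k}\phi_\mu-a_k(t_0;x,\phi'_{\mu,x})\in\bS^0(\Delta_\ell)$.
\end{lemma}

\begin{proof}
Let $z_i=(a_k-a_{\mu_{i+1}})[t_i]$ for $0\le i<j$, so that $z_{j-1}=0$. By
\eqref{eq:arc} and \eqref{eq:dphi},
\[
z_{i-1}=B_{ik}(z_i+\partial_{t_i}\phi_\mu)+\delta_{ik},\qquad 0<i<j .
\]
Multiply by $P_{i-1}$ and add. The sum telescopes to
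\[
z_0=\sum_{0<i<j}\big(P_i\,\partial_{t_i}\phi_\mu+P_{i-1}\delta_{ik}\big).
\]
On the other hand, $z_0=a_k(t_0;x,\phi'_{\mu,x})-\partial_{t_0}\phi_\mu$ by
\eqref{eq:dphi}.
\end{proof}

We introduce a transport field and a weighted trace,
\[
X_{\mu k}=V_{\mu k}-a'_{k,\xi}(t_0;x,\phi'_{\mu,x})\cdot\partial_x,
\qquad
J_{\mu k}\,\omega=(P_{j-1}\omega)|_{w_j=0}.
\]

\begin{lemma}\label{lem:transport}
There is a scalar symbol $c_{\mu k}\in\bS^0(\Delta_\ell)$ such that, for every
$\omega\in\bS^h(\Delta_\ell)$,
\[
\big(\partial_t-\ii\Op(a_k)\big)\cI_\mu(\omega)
=\cI_\mu\big(X_{\mu k}\omega+c_{\mu k}\omega+\widetilde\omega\big)
+\cI_{\mu\setminus k}(J_{\mu k}\,\omega),
\]
where $\widetilde\omega\in\bS^{h-1}(\Delta_\ell)$ depends linearly on $\omega$.
\end{lemma}

\begin{proof}
For a smooth function $A$ on $\Delta_\ell$, write $\int A$ for its integral in
$t_1,\dots,t_{\ell-1}$. Write $\int_iA$ for the corresponding integral of its
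restriction to $\{w_i=0\}=\Delta_{\ell-1}$, with $\int_1A=0$ if $\ell=1$. The
fundamental theorem of calculus gives
\begin{gather*}
\partial_t\int A=\int\partial_{t_0}A+\int_1A,\\
\int\partial_{t_i}(P_iA)=\int_iP_{i-1}A-\int_{i+1}P_iA,\qquad 0<i<j,
\end{gather*}
where we used that $P_i=P_{i-1}$ on $\{w_i=0\}$. The boundary terms telescope, so
\[
\partial_t\int A=\int\sum_{i=0}^{j-1}\partial_{t_i}(P_iA)+\int_jP_{j-1}A .
\]
Take $A=e^{\ii\phi_\mu}\omega$. By Proposition~\ref{prop:phase}(3), the last term
produces $\cI_{\mu\setminus k}(J_{\mu k}\,\omega)$. Computing
$\Op(a_k)\cI_\mu(\omega)$ by Proposition~\ref{prop:comp}, we find the stated
formula with
\[
c_{\mu k}=\ii\,(V_{\mu k}\phi_\mu-a_k)+\sum_{i=0}^{j-1}\partial_{t_i}P_i
-\frac12\tr(a''_{k,\xi\xi}\phi''_{\mu,xx}),
\]
where $a_k$ and its derivatives are evaluated at $(t_0;x,\phi'_{\mu,x})$. This
symbol is in $\bS^0$ by Lemma~\ref{lem:field}.
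\end{proof}

\subsection{A Goursat problem on the simplex}

The field $X_{\mu\mu_j}$ is transversal to the face $\{w_j=0\}$ and tangent to the
faces $\{w_i=0\}$, $i\neq j$. For this reason the following problem is solvable
without compatibility conditions.

\begin{lemma}\label{lem:goursat}
Let $\mu\in\cM$ have length $\ell$. Given matrices $C_{ji}\in\bS^0(\Delta_\ell)$ and
vectors $f_j\in\bS^h(\Delta_\ell)$, $g_j\in\bS^h(\Delta_{\ell-1})$, of matching
sizes, there are $v_1,\dots,v_\ell\in\bS^h(\Delta_\ell)$ such that
\[
X_{\mu\mu_j}v_j=\sum_{i=1}^\ell C_{ji}v_i+f_j,\qquad v_j|_{w_j=0}=g_j,
\qquad j=1,\dots,\ell .
\]
\end{lemma}

\begin{proof}
Divide the $j$-th equation by the coefficient $P_{j-1}\asymp1$ of
$\partial_{t_{j-1}}$ in $X_{\mu\mu_j}$. Call the resulting field $Y_j$, and keep the
names $C_{ji}$, $f_j$. Since $|P_{i-1}-P_i|\le Cw_i$, we have
\[
Y_jw_j=1,\qquad |Y_jw_i|\le Cw_i\quad(i\ne j),\qquad Y_jt_\ell=0,\qquad
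Y_jt_0\ge\varepsilon>0 .
\]
Let $z=(\bt,x,\xi)$, with $\bt$ in the interior of $\Delta_\ell$. Along
$e^{-\sigma Y_j}z$ the $w_i$, $i\ne j$, stay positive, $t_\ell$ is constant, and
$t_0$ decreases at rate at least $\varepsilon$. So this curve remains over
$\Delta_\ell$ until it reaches $\{w_j=0\}$, at $\sigma=w_j(z)$. By continuity it
does so for all $\bt\in\Delta_\ell$. It therefore suffices to solve
\begin{equation}\label{eq:volterra}
v_j-K_j\sum_iC_{ji}v_i=K_jf_j+g_j(e^{-w_jY_j}z),\qquad
K_jv(z)=\int_0^{w_j}v(e^{-\sigma Y_j}z)\,d\sigma .
\end{equation}
The right-hand side of the equation is in $\bS^h$ by Lemma~\ref{lem:flow}.

For $\gamma\ge1$ and $\nu\ge0$ let
\[
|v|_\nu=\max_{|\kappa|+|\alpha|+|\beta|\le\nu}\ \sup\,
e^{-\gamma t_0}\jb x^{|\alpha|-h}\jb\xi^{|\beta|-h}
|\partial_\bt^\kappa\partial_x^\alpha\partial_\xi^\beta v|,\qquad |v|_{-1}=0 .
\]
A derivative of order $\nu$ of $K_jv$ is the sum of an integral, which contains
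derivatives of $v$ of order at most $\nu$, and of endpoint terms, which contain
derivatives of order at most $\nu-1$. In the integral the exponential weight gains
the factor $\int_0^\infty e^{-\gamma\varepsilon\sigma}d\sigma=(\gamma\varepsilon)^{-1}$.
Hence, by Lemma~\ref{lem:flow} and the Leibniz rule,
\[
|K_j(C_{ji}v)|_\nu\le C_\nu\big(\gamma^{-1}|v|_\nu+|v|_{\nu-1}\big),
\]
with $C_\nu$ independent of $\gamma$. For each fixed $\nu_0$, the operators
$v\mapsto K_j(C_{ji}v)$ thus have norm $O(\gamma^{-1})$ with respect to
$\sum_{\nu\le\nu_0}\gamma^{-\nu}|v|_\nu$. So the Neumann series for
\eqref{eq:volterra} converges in this norm when $\gamma$ is large. The series itself
does not depend on $\gamma$ or $\nu_0$, and therefore it converges in $\bS^h$.
\end{proof}

\subsection{The finite sum formula}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:inv}, there are $N\times N$ matrices
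$\omega_\mu\in\bS^0(\Delta_{|\mu|})$, $\mu\in\cM$, with $\omega_{(k)}(s,s)=\Pi_k$,
such that the fundamental solution of \eqref{eq:sys} is given, for
$0\le s\le t\le T'$, by
\begin{equation}\label{eq:E}
\begin{aligned}
E(t,s)={}&\sum_{k=1}^m\Op_{\varphi_k(t,s)}(\omega_{(k)}(t,s))\\
&+\sum_{\ell=2}^m\ \sum_{\mu_1<\dots<\mu_\ell}\int_s^t\!\!\cdots\!\int_s^{t_{\ell-2}}
\Op_{\varphi_{\mu_1}\sharp\cdots\sharp\varphi_{\mu_\ell}}(\omega_\mu)\,
dt_{\ell-1}\cdots dt_1 .
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
For a family $\omega=(\omega_\mu)_{\mu\in\cM}$ of matrices in $\bS^h$, put
$\cI(\omega)=\sum_\mu\cI_\mu(\omega_\mu)$. Call the family \emph{adapted} if
$\Pi_k\omega_\mu=0$ whenever $k\notin\mu$. For adapted $\omega$,
Lemma~\ref{lem:transport} and Proposition~\ref{prop:comp} give
\begin{equation}\label{eq:LI}
\ii\bL\,\cI(\omega)=\cI(\cT\omega+\cT'\omega).
\end{equation}
Here $\cT'$ is linear, $\cT'\omega$ is a family in $\bS^{h-1}$, and, with
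$\rho_\mu=\rho(t_0;x,\phi'_{\mu,x})$,
\begin{equation}\label{eq:T}
\Pi_k(\cT\omega)_\mu=\ii\,\Pi_k\rho_\mu\omega_\mu+
\begin{cases}
(X_{\mu k}+c_{\mu k})\,\Pi_k\omega_\mu, & k\in\mu,\\[.5ex]
J_{\mu\cup k,\,k}\,\Pi_k\omega_{\mu\cup k}, & k\notin\mu .
\end{cases}
\end{equation}

Let $f$ be any family in $\bS^h$, adapted or not. We claim that $\cT\omega=f$ has an
adapted solution in $\bS^h$, with prescribed values
$\Pi_k\omega_{(k)}(s,s)\in\bS^h$. We construct $\omega_\mu$ by induction on $|\mu|$.
The first case of \eqref{eq:T} is a system for the unknowns $\Pi_k\omega_\mu$,
$k\in\mu$, of the type considered in Lemma~\ref{lem:goursat}. If $|\mu|=1$, its
boundary value is the prescribed one. If $|\mu|\ge2$, the second case of
\eqref{eq:T}, for the word $\mu\setminus k$, reads
\[
J_{\mu k}\,\Pi_k\omega_\mu
=\Pi_k\big(f_{\mu\setminus k}-\ii\rho_{\mu\setminus k}\,\omega_{\mu\setminus k}\big),
\qquad k\in\mu .
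\]
The right-hand sides are already known, and they supply exactly the boundary values
required in Lemma~\ref{lem:goursat}. Every equation of $\cT\omega=f$ is used once
in this process, so the claim follows.

Now choose adapted families $\omega^{(h)}$ in $\bS^{-h}$ such that
\begin{align*}
\cT\omega^{(0)}&=0, & \omega^{(0)}_{(k)}(s,s)&=\Pi_k,\\
\cT\omega^{(h)}&=-\cT'\omega^{(h-1)}, & \omega^{(h)}_{(k)}(s,s)&=0,\qquad h\ge1,
\end{align*}
and let $\omega$ be their asymptotic sum \eqref{eq:borel}. Then $\omega$ is adapted,
$\omega_{(k)}(s,s)=\Pi_k$, and $(\cT+\cT')\omega$ lies in $\bS^{-h}$ for every $h$.
Put $\widetilde E=\cI(\omega)$. The terms with $|\mu|\ge2$ vanish at $t=s$, so
$\widetilde E(s,s)=I$. By \eqref{eq:LI}, the kernel of $\bL\widetilde E$ is in
$C^\infty(\Delta_1;\cS(\R^{2n}))$. By Proposition~\ref{prop:energy}, so is the
kernel of
\[
E(t,s)-\widetilde E(t,s)=-\ii\int_s^tE(t,\sigma)\,(\bL\widetilde E)(\sigma,s)\,d\sigma .
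\]
This proves \eqref{eq:E} modulo a smoothing term $\Op(\zeta)$, where
$\zeta\in C^\infty(\Delta_1;\cS(\R^{2n}))$ and $\zeta(s,s)=0$. Adding
$e^{\ii(x\cdot\xi-\varphi_1)}\zeta$ to $\omega_{(1)}$ makes the formula exact.
\end{proof}

\begin{remark}
Let $I_\varphi=\sum_k\Op_{\varphi_k}(\Pi_k)$. The first sum in \eqref{eq:E} equals
\[
I_\varphi(t,s)+\sum_{k=1}^m\Op_{\varphi_k(t,s)}
\Big(\int_s^t(\partial_t\omega_{(k)})(\theta,s)\,d\theta\Big),
\]
which is the form it has in \cite[Theorem 4.2]{AAC}. The wording there identifies
the integrands with the symbols of the first iterates of the infinite series. They
have to be understood as suitable elements of $\bS^0$, as here. For the scalar
operator $D_t+1$, the literal reading would give $1-\ii(t-s)$ in place of
$e^{-\ii(t-s)}$.
\end{remark}

\section{Cauchy problems for involutive SG-hyperbolic operators}\label{sec:cp}

Let the characteristic roots $a_1,\dots,a_m$ of $L$ satisfy
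Assumption~\ref{ass:inv}, and put $\Gamma_k=D_t-\Op(a_k)$. For
$\alpha\subset\{1,\dots,m\}$, let $\Gamma_\alpha$ be the product of the $\Gamma_k$,
$k\in\alpha$, in increasing order, with $\Gamma_\emptyset=I$. Let
$\cA=\Op(\bS^0([0,T]))$. We assume that $L$ is \emph{of Levi type}, that is,
\begin{equation}\label{eq:levi}
L=\Gamma_1\cdots\Gamma_m+\sum_{|\alpha|<m}Q_\alpha\Gamma_\alpha,\qquad Q_\alpha\in\cA .
\end{equation}
The smoothing remainder allowed in \cite{AAC} is part of $Q_\emptyset$.

\begin{lemma}\label{lem:order}
The product of the $\Gamma_k$, $k\in\alpha$, taken in any order, belongs to
$\Gamma_\alpha+\sum_{\beta\subsetneq\alpha}\cA\,\Gamma_\beta$.
\end{lemma}

\begin{proof}
The symbol of $[\Gamma_j,\Gamma_k]$ is $-\ii\{\tau-a_j,\tau-a_k\}$ modulo $\bS^0$.
Hence $[\Gamma_j,\Gamma_k]\in\cA(\Gamma_j-\Gamma_k)+\cA$. Also
$[\Gamma_j,\cA]\subset\cA$. Exchange two adjacent factors, and move the resulting
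coefficients to the left. The product changes by a combination, with coefficients
in $\cA$, of products indexed by proper subsets of $\alpha$. The claim follows by
induction on $|\alpha|$.
\end{proof}

For $|\alpha|<m$, expand $\Gamma_\alpha=\sum_{k\le|\alpha|}\Op(q_{\alpha k})D_t^k$,
where $q_{\alpha k}\in\bS^{|\alpha|-k}$ and the leading coefficient is $1$. Put
$G_\alpha(s)=\sum_k\Op(q_{\alpha k}(s))g_k$. This is the value of $\Gamma_\alpha u$
at $t=s$ imposed by the Cauchy data in \eqref{eq:cp}.

\begin{theorem}\label{thm:cp}
Let $L$ be as in \eqref{eq:levi}, $f\in C^\infty([0,T];H^{r,\varrho})$, and
$g_k\in H^{r+m-1-k,\varrho+m-1-k}$ for $0\le k<m$. Then \eqref{eq:cp} has a unique
solution $u(t,s)$ for $0\le s\le t\le T'$. It belongs to
$\bigcap_{k\ge0}C^k(\Delta_1;H^{r-k,\varrho-k})$, and
\begin{equation}\label{eq:u}
u(t,s)=\sum_{|\alpha|<m}W_\alpha(t,s)G_\alpha(s)
+\ii\sum_{|\alpha|=m-1}\int_s^tW_\alpha(t,\sigma)f(\sigma)\,d\sigma .
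\end{equation}
Each $W_\alpha$ is a finite sum $\sum_{\mu\in\cM}\cI_\mu(\omega_{\alpha\mu})$ of
iterated integrals of regular SG Fourier integral operators, with amplitudes
$\omega_{\alpha\mu}\in\bS^0$ that do not depend on the data.
\end{theorem}

\begin{proof}
Write $H=H^{r,\varrho}$, and note that $G_\alpha\in C^\infty([0,T];H)$. Suppose
first that $u$ solves \eqref{eq:cp} and is $C^m$ in $t$, with values in some
Sobolev--Kato space. For each $\alpha$ with $|\alpha|<m$, choose an index
$k(\alpha)\notin\alpha$ and put $U_\alpha=\Gamma_\alpha u$. By
Lemma~\ref{lem:order} and \eqref{eq:levi},
\[
\Gamma_{k(\alpha)}U_\alpha+\sum_{|\beta|<m}R_{\alpha\beta}U_\beta=F_\alpha,
\qquad U_\alpha(s)=G_\alpha(s).
\]
Here $R_{\alpha\beta}\in\cA$ does not depend on $u$, while $F_\alpha=f$ if
$|\alpha|=m-1$ and $F_\alpha=0$ otherwise. This is a system of the form
\eqref{eq:sys}, so $U$ is given by \eqref{eq:duhamel}; so far only the continuity
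of $f$ in $t$ has been used. Since $u=U_\emptyset$, we obtain uniqueness, and
Theorem~\ref{thm:main} gives \eqref{eq:u} with $W_\alpha=E_{\emptyset\alpha}$. The
regularity in $(t,s)$ follows from \eqref{eq:u} and Proposition~\ref{prop:energy}.

It remains to prove existence. Given $v\in C([s,T'];H)$, put $y_0=v$ and solve in
turn the scalar problems
\[
\Gamma_ky_k=y_{k-1},\qquad y_k(s)=G_{\{k+1,\dots,m\}}(s),\qquad k=1,\dots,m .
\]
Then $u_v=y_m$ is $C^m$ with values in $H^{r-m,\varrho-m}$, has the Cauchy data
$g_k$, and satisfies $\Gamma_1\cdots\Gamma_mu_v=v$. The first part of the proof,
applied to the operator $\Gamma_1\cdots\Gamma_m$, expresses all the
$\Gamma_\alpha u_v$, $|\alpha|<m$, by \eqref{eq:duhamel}. Consequently
\[
Lu_v(t)=v(t)+v_0(t)+\int_s^tK(t,\sigma)v(\sigma)\,d\sigma ,
\]
where $v_0\in C([s,T'];H)$ is independent of $v$, and $K$ is a bounded, strongly
continuous family of operators on $H$. Thus $Lu_v=f$ is a Volterra equation for
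$v$. Its Neumann series converges in $C([s,T'];H)$, and the corresponding $u_v$
solves \eqref{eq:cp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} A.~Abdeljawad, A.~Ascanelli and S.~Coriasco,
\emph{Deterministic and stochastic Cauchy problems for a class of weakly hyperbolic
operators on $\R^n$}, arXiv:1810.05009 (2018). Theorem numbers refer to this version.

\bibitem{AC} A.~Ascanelli and S.~Coriasco,
\emph{Fourier integral operators algebra and fundamental solutions to hyperbolic
systems with polynomially bounded coefficients on $\R^n$},
J. Pseudo-Differ. Oper. Appl. \textbf{6} (2015), 521--565.

\bibitem{Cordes} H.~O.~Cordes,
\emph{The Technique of Pseudodifferential Operators},
Cambridge University Press, 1995.

\bibitem{Co1} S.~Coriasco,
\emph{Fourier integral operators in SG classes I. Composition theorems and action on
SG Sobolev spaces}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{57} (1999), 249--302.

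\bibitem{Co2} S.~Coriasco,
\emph{Fourier integral operators in SG classes II. Application to SG hyperbolic
Cauchy problems}, Ann. Univ. Ferrara Sez. VII \textbf{44} (1998), 81--122.

\bibitem{CT} S.~Coriasco and J.~Toft,
\emph{Calculus for Fourier integral operators in generalized SG classes},
arXiv:1412.8050.

\bibitem{Ho} L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{KR} I.~Kamotski and M.~Ruzhansky,
\emph{Regularity properties, representation of solutions, and spectral asymptotics of
systems with multiplicities}, Comm. Partial Differential Equations \textbf{32} (2007),
1--35.

\bibitem{KTT} H.~Kumano-go, K.~Taniguchi and Y.~Tozaki,
\emph{Multi-products of phase functions for Fourier integral operators with an
application}, Comm. Partial Differential Equations \textbf{3} (1978), 349--380.

\bibitem{LG} D.~Ludwig and B.~Granoff,
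\emph{Propagation of singularities along characteristics with nonuniform multiplicity},
J. Math. Anal. Appl. \textbf{21} (1968), 556--574.

\bibitem{Mo} Y.~Morimoto,
\emph{Fundamental solution for a hyperbolic equation with involutive characteristics of
variable multiplicity}, Comm. Partial Differential Equations \textbf{4} (1979), 609--643.

\bibitem{No} J.~C.~Nosmas,
\emph{Param\'etrix du probl\`eme de Cauchy pour une classe de syst\`emes hyperboliques
\`a caract\'eristiques r\'eelles involutives de multiplicit\'e variable},
S\'eminaire Goulaouic--Schwartz (1978--1979), Expos\'e no.~8.

\bibitem{RS} M.~Ruzhansky and B.~Sabitbek,
\emph{Hyperbolic systems with non-diagonalisable principal part and variable
multiplicities, IV: time-dependent characteristics, representation of solutions and
regularity}, arXiv:2611.21585 (2026).

\bibitem{St} E.~M.~Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
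Princeton University Press, 1970.

\bibitem{Ta} K.~Taniguchi,
\emph{Multi-products of Fourier integral operators and the fundamental solution for a
hyperbolic system with involutive characteristics}, Osaka J. Math. \textbf{21} (1984),
169--224.

\end{thebibliography}

\end{document}
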